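# Random Paths to Stability in Coalition Formation over Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In a graph hedonic game, players are vertices and coalitions must be connected. Stable partitions are known to exist on every forest. We ask whether uncoordinated players find one, and show that the answer depends on what happens to a coalition that loses a member.

If such a coalition dissolves, random deviations reach stability with probability one on every forest, for all preferences and all initial states. This holds for the core, for individual stability, and for every notion in a broad class containing both. It is the analogue, for Demange's model, of the Roth–Vande Vate theorem on stable marriage.

If the remaining members stay together, individually stable dynamics can simulate polynomial-space computation. Deciding necessary, almost sure or possible convergence is then PSPACE-complete on paths with individually rational preferences, and on trees of bounded diameter with nonnegative additive valuations.

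## 1 Introduction

Hedonic games (Drèze and Greenberg 1980; Bogomolnaia and Jackson 2002) model players who split into groups and care only about their own group. When cooperation requires communication, it is natural to place the players on a graph and admit only connected coalitions (Myerson 1977). Forests are special in this setting. They are exactly the graphs on which every game has a core stable partition (Demange 2004), and exactly those on which every game has an individually stable (IS) partition (Igarashi and Elkind 2016).

These theorems construct a partition centrally and do not say whether the players would reach one. Stable marriage shows how much lies between the two questions. Satisfying blocking pairs can cycle (Knuth 1976), yet satisfying *random* blocking pairs leads to a stable matching with probability one (Roth and Vande Vate 1990).

Fanelli, Gourvès, Igarashi and Moscardelli (2025) proved the counterpart of Knuth's observation: IS deviations can cycle on paths, stars and trees. They also identified classes of preferences that exclude cycles. In their model an abandoned coalition splits into its connected components, which we call the *component rule*. They asked how hard it is to decide convergence, whether dissolving the coalition instead (the *singleton rule*) makes a difference, and what happens with other kinds of deviations. We address all three questions.

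| | general | individually rational | monotone | LAS |
|---|---|---|---|---|
| *Component rule* | | | | |
| trees | PSPACE-c. | PSPACE-c. | PSPACE-c. (Th. 5.1) | always† |
| paths | PSPACE-c. | PSPACE-c. (Th. 3.1) | always† | always† |
| stars | almost surely (Prop. 4.1) | always† | always† | always† |
| *Singleton rule* | | | | |
| forests | almost surely (Th. 5.3) | almost surely | almost surely | almost surely |

*Table 1: Convergence of IS dynamics. "PSPACE-c." means that necessary, almost sure and possible convergence are each PSPACE-complete to decide. Entries marked † are due to Fanelli et al. (2025). The last row also holds for core deviations. LAS preferences are defined in Section 2.1.*

**Contributions.** Our main result, Theorem 5.3, is the counterpart of the Roth–Vande Vate theorem. Under the singleton rule, on any forest and with any preferences, every state admits a sequence of deviations leading to a stable state. The theorem covers individual deviations, blocking coalitions, and groups that join a consenting coalition, in any combination. It fails on every graph with a cycle.

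Under the component rule, randomness does not help in general. In every cell of Table 1 for paths and trees where cycles occur, the dynamics can be trapped forever, and deciding convergence is PSPACE-complete. Moreover, a stable state may be reachable, but only after exponentially many deviations.

**Related work.** Paths to stability exist in solvable roommate problems with strict preferences (Diamantoudi, Miyagawa and Xue 2004), and in transferable utility games with a nonempty coalition structure core (Kóczy and Lauwers 2004). For larger hedonic coalitions, existence does not imply reachability. Bonifacio, Inarra and Neme (2020) give examples, characterize absorbing sets, and prove convergence under preference restrictions such as a common ranking. They use the singleton rule, which goes back to the γ-model of Hart and Kurz (1983). Hoefer, Vaz and Wagner (2018) study structural constraints under correlated preferences. We know of no earlier convergence theorem for arbitrary preferences on forests.

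Our proof of Theorem 5.3 treats players from the leaves upwards and gives each a fallback coalition. This idea comes from Demange's guarantee levels. Related elimination arguments appear in Igarashi and Elkind (2016) and in Pass-Lanneau, Igarashi and Meunier (2020). The new difficulty is that the initial coalitions cannot be discarded, and every change must be an actual deviation.

Brandt, Bullinger and Wilczynski (2023) and Zech and Bullinger (2026) prove NP-hardness of possible convergence and coNP-hardness of necessary convergence for several classes of games without graph constraints. PSPACE-completeness is known for other game dynamics (Fabrikant and Papadimitriou 2008).

**Organization.** Section 2 gives the model. Sections 3, 4 and 5 treat paths, stars and trees. The proof of the main theorem, in Section 5.2, does not depend on the reductions.

## 2 Model

The $n$ players are the vertices of a graph $(N,L)$. A *coalition* is a nonempty connected set of players, and a *state* is a partition $\pi$ of $N$ into coalitions. We write $\pi(i)$ for the coalition of $i$, and call $i$ *single* if $\pi(i)=\{i\}$.

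### 2.1 Preferences

Player $i$ has a weak order $\succeq_i$ on the coalitions containing her. Preferences are *individually rational* (IR) if $S\succeq_i\{i\}$ always holds, and *monotone* if $S\succeq_i T$ whenever $T\subseteq S$.

With *nonnegative additive* preferences, $i$ assigns a value $v_i(j)\ge0$ to each other player and ranks coalitions by total value. Such preferences are monotone. They are *local* (LAS) if only neighbours receive positive values.

A state $\pi$ is IR if $\pi(i)\succeq_i\{i\}$ for all $i$.

### 2.2 The dynamics

A *deviation* is a pair $(M,H)$ of disjoint sets, the movers $M\ne\emptyset$ and the hosts $H$, such that $S=M\cup H$ is a coalition. It is *available* in $\pi$ if

- $H\in\pi\cup\{\emptyset\}$,
- $S\succ_i\pi(i)$ for all $i\in M$, and
- $S\succeq_j H$ for all $j\in H$.

A *deviation concept* $\Delta$ is any set of deviations that contains $(\{i\},\emptyset)$ for every $i$. A state is $\Delta$-*stable* if no member of $\Delta$ is available. The deviations with $|M|=1$ give individual stability, and those with $H=\emptyset$ give the core.

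Performing a deviation forms $S$ and leaves the coalitions disjoint from $S$ unchanged. For each $Z\in\pi$ meeting $S$, the *component rule* splits $Z\setminus S$ into its connected components. The *singleton rule* splits it into singletons.

From an initial state $\pi_0$, the dynamics converge

- *necessarily* if every sequence of deviations is finite;
- *almost surely* if every state reachable from $\pi_0$ can reach a stable state;
- *possibly* if $\pi_0$ can reach a stable state.

There are finitely many states. So the second condition says that the process stabilizes with probability one when each available deviation is chosen with probability at least a fixed $\varepsilon>0$.

Preferences on a path are given as explicit rankings, and additive preferences by their values. All three problems for IS dynamics lie in PSPACE whenever coalitions can be compared in polynomial time, since they reduce to reachability among states of polynomial size.

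### 2.3 A PSPACE-complete problem

Fix a finite alphabet $\Gamma\supseteq\{\#,\mathsf{acc},\mathsf{rej}\}$ and a rule $\delta:\Gamma^3\to\Gamma$ with $\delta(\cdot,\#,\cdot)=\#$. An input $\sigma^0_1\dots\sigma^0_s$ with $s\ge2$, padded with $\#$ on both sides, evolves by
$$\sigma_j^k=\delta(\sigma_{j-1}^{k-1},\sigma_j^{k-1},\sigma_{j+1}^{k-1}).$$
We call $\sigma^k$ *generation* $k$. We are promised that cell 1 eventually holds $\mathsf{acc}$ or $\mathsf{rej}$, keeps that symbol, and holds neither in generations 0 and 1.

The standard encoding of linear-space Turing machines gives a fixed $\delta$ for which deciding acceptance is PSPACE-complete. Encoding a binary counter gives a fixed $\delta$ and inputs that are accepted only after $2^{\Omega(s)}$ generations.

## 3 Paths

This section concerns IS dynamics under the component rule.

**Theorem 3.1.** *On paths with IR preferences, deciding necessary, almost sure or possible convergence is PSPACE-complete. There are instances in which a stable state is reachable, but only after $2^{\Omega(n)}$ deviations.*

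We first describe the dynamics through the boundaries between coalitions. We then build a clock from three boundaries and let it drive the automaton of Section 2.3.

### 3.1 Sliders

A *slider system* is a row of variables, called sliders, each ranging over an integer interval. Consecutive positions of a slider are separated by a *gate*. Write $\ell$ and $r$ for the positions of the slider's left and right neighbours; a missing neighbour is a constant. A gate $q$ carries functions $u_q(\ell)$, $w_q(r)$ and sets $A_q$, $B_q$. These sets contain all positions unless stated otherwise.

- An up-step across $q$ is *proposed* if $u_q(\ell)>w_q(r)$ and $\ell\in A_q$.
- A down-step across $q$ is *proposed* if $w_q(r)>u_q(\ell)$ and $r\in B_q$.
- An up-step from $p$ to $p+1$ is *tolerated* if the gate $q'$ just above the left neighbour's position, if there is one, has $w_{q'}(p+1)\ge w_{q'}(p)$.
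- A down-step from $p+1$ to $p$ is *tolerated* if the gate $q'$ just below the right neighbour's position, if there is one, has $u_{q'}(p)\ge u_{q'}(p+1)$.

A step is *legal* if it is proposed and tolerated.

**Lemma 3.2.** *From a slider system one can construct in polynomial time an IR game on a path, and a state for each configuration, so that the IS deviations from these states are exactly the legal steps.*

*Proof.* Arrange the players as $W_0,Q_1,W_1,Q_2,W_2,\dots$, starting and ending with a $W$-block. The block $Q_j$ consists of the gates of slider $j$ in increasing order. A configuration gives the state whose coalition $C_j$ consists of the gates above the position of slider $j$, the block $W_j$, and the gates below the position of slider $j+1$. An up-step of slider $j$ moves one gate from $C_j$ to $C_{j-1}$, and a down-step does the reverse.

A gate $q\in Q_j$ has utility $u_q(\ell)$ when she is the right end of $C_{j-1}$, and $w_q(r)$ when she is the left end of $C_j$. She ranks her singleton last and all remaining coalitions first. So she wants to move exactly when the inequality in the definition of a proposal holds. The only gate who may object to a newcomer is one at the opposite end of the host coalition, and she accepts exactly when the step is tolerated.

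The block $W_j$ contains two indifferent players and some *guards*. Each guard refuses one extension $S\to S'$, where $S$ is a possible value of $C_j$ and $S'$ adds one player. Her utility is $|S'|$ for $S$, $|S|$ for $S'$, and $|T|$ for every other coalition $T$. She is IR and accepts every other extension by one player. We add a guard for each extension forbidden by a set $A_q$ or $B_q$, and for each extension by a member of a neighbouring $W$-block.

With IR preferences nobody goes alone. So the only deviations move an end player to the adjacent coalition, and the available ones are the legal steps. ∎

### 3.2 A clock

**Example 3.3.** Take sliders $a\in\{0,1\}$, $b\in\{0,\dots,4\}$ and $x_0\in\{0,1,2\}$, in this order.

| slider | gate | points up iff | restriction |
|---|---|---|---|
| $a$ | 0–1 | $b=0$ | $B=\{3\}$ |
| $b$ | 0–1 | $a=1$ | $B=\{2\}$ |
| $b$ | 1–2 | $a=1$ | |
| $b$ | 2–3 | $x_0>0$ | |
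| $b$ | 3–4 | $x_0>0$ | $A=\{0\}$ |
| $x_0$ | both | $b\ne4$ | $A=\{1\}$ |

If the condition concerns the left neighbour, put $w=0$, with $u=1$ when it holds and $u=-1$ otherwise. If it concerns the right neighbour, put $u=0$, with $w=-1$ when it holds and $w=1$ otherwise.

In each configuration $abx_0$ below, the only proposed step is the one shown:
$$040\to030\to020\to010\to011\to012\to002\to102,$$
$$102\to112\to122\to132\to032\to042\to041\to040.$$

All these steps are tolerated. The gate of $a$ has $w$ nondecreasing in $b$, and the gates of $x_0$ have $u$ nonincreasing in $b$. Slider $a$ steps down only when $b=3$, and gate 2–3 has constant $u$. Slider $x_0$ steps up only when $b=1$, and gate 1–2 has constant $w$. Thus four coalitions on a path can be trapped forever, whatever the schedule.

### 3.3 Simulating the automaton

Let $m=s+2$ and $\omega_i^k=(\sigma^k_{i-2},\sigma^k_{i-1},\sigma^k_i)$. Then $\omega_0^k=\omega_{m+1}^k=\#\#\#$. The first two symbols of $\omega_i^k$ are the last two of $\omega_{i-1}^k$, and its last symbol is $\delta(\omega_{i+1}^{k-1})$.

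We use the sliders $a,b,x_0,y_0,x_1,y_1,\dots,x_m,y_m$. The *register* $x_i$ will guess $\omega_i^k$, and the two adjacent *checkers* will verify the guess. Checkers range over $0,\dots,K$ for a constant $K$, and $y_0$ has the extra position $-1$.

**Registers.** For $1\le i\le m$, a position of $x_i$ is a pair consisting of a *value* in $\Gamma^3$ and a *mark* in $\{0,1,2\}$, ordered lexicographically. The register is *fresh* with mark 0 or 1, and *stale* with mark 2. By convention, $x_0$ has value $\#\#\#$ and is fresh only at position 0, and $x_{m+1}$ is a constant of value $\#\#\#$.

For $1\le i\le m$, all gates of $x_i$ have
$$u(\ell)=\begin{cases}4&\ell\le0,\\2&0<\ell<K,\\0&\ell=K,\end{cases}\qquad w(r)=\begin{cases}1&r=0,\\3&r>0.\end{cases}$$
Gates between values have $A=\{K-1\}$, and the other gates have $A=\{0,K-1\}$. Gates between marks 0 and 1 have $B=\{0,K\}$, and the other gates have $B=\{0\}$. The proposed steps are therefore:

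- **(X1)** any up-step if $(\ell,r)=(K-1,0)$, and any down-step if $(\ell,r)=(K,0)$;
- **(X2)** mark $1\to0$ if $\ell>0$ and $r=K$;
- **(X3)** marks $0\to1$ and $1\to2$ if $\ell=0$.

Call the register *open* if $\ell\ge K-1$ and $r=0$. Its value changes only while it is open.

**Checkers.** Let $X$ be a set of values of $x_i$ and $Z$ a set of positions of $x_{i+1}$. The gates of $y_i$ are of three types.

| type | $u$, $x_i$ fresh | $u$, $x_i$ stale | $w$ |
|---|---|---|---|
| plain | $1$ | $-1$ | $0$ |
| up-test | $1$ on $X$, else $2$ | $-1$ | $1$ on $Z$, else $0$ |
| down-test | $1$ | $-1$ on $X$, else $-2$ | $-1$ on $Z$, else $0$ |

So $y_i$ moves up only when $x_i$ is fresh, and down only when $x_i$ is stale. In addition, a test blocks its own direction exactly on $X\times Z$.

The gates 0–1 and $(K-1)$–$K$ are plain. Between them we place the following tests, padded with plain gates:

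1. up-tests blocking each pair of values $(v,v')$ in which $v$ does not end with $\delta(v')$;
2. down-tests blocking each pair $(v,v')$ in which $v'$ does not begin with the last two symbols of $v$;
3. for $i<m$, an up-test requiring $x_{i+1}$ to have mark 2;
4. for $i<m$, a down-test requiring $x_{i+1}$ to have mark 1 and, below it, a down-test requiring mark 0;
5. for $i=0$, a down-test blocking the value $(\#,\#,\mathsf{rej})$ of $x_1$.

The gate of $y_0$ between $-1$ and $0$ is plain. It has $A=\emptyset$, and $B$ consists of the positions of $x_1$ with value $(\#,\#,\mathsf{acc})$. Thus position $-1$ is never left.

**Two systems.** It remains to choose the sets $B$ of the gates of $x_0$.

- In *System I*, the step $2\to1$ requires $y_0\in\{K,-1\}$, and the step $1\to0$ requires $y_0\in\{0,-1\}$.
- In *System II*, both steps require $y_0\ne-1$.

These steps are always tolerated, since every gate of $y_0$ has $u(0)>u(1)=u(2)$. Initially the clock is at $040$, all checkers are at 0, and each $x_i$ with $1\le i\le m$ is stale with value $\omega_i^0$.

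**Lemma 3.4.** *If the input is accepted, then in both systems some execution reaches $y_0=-1$.*

*Proof.* Round $k$ starts as the initial configuration does, with values $\omega_i^{k-1}$. It has two passes.

In the first pass, $y_0$ climbs to $K-1$. Then, for $i=1,\dots,m$ in turn, $x_i$ moves to its top position, $y_{i-1}$ steps to $K$, $x_i$ moves down to $(\omega_i^k,1)$, and $y_i$ climbs to $K-1$. Finally $y_m$ steps to $K$.

In the second pass, the clock advances to $041$. For $i=1,\dots,m$ in turn, $y_{i-1}$ goes down to 0, pausing between the two tests of item 4 while $x_i$ steps to mark 0. After that, $x_i$ steps up to mark 2. Finally $y_m$ goes down to 0. If $\sigma_1^k=\mathsf{acc}$, then $y_0$ steps to $-1$. Otherwise the clock returns to $040$.

All these steps are proposed. Steps of checkers are tolerated, because register gates have $w$ nondecreasing and $u$ nonincreasing. A register $x_i$ with $i\ge1$ steps up only when $y_{i-1}\in\{0,K-1\}$, where the gate above is plain. It steps down either when $y_i=0$, where there is no gate below, or when $y_i=K$, where the gate below is plain and $x_i$ stays fresh. So these steps are tolerated too. ∎

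We now consider arbitrary executions. An *ascent* of a checker is a passage from 0 to $K-1$ that visits neither position in between. A *descent* is such a passage from $K-1$ to 0. Ascents and descents alternate, starting with an ascent. Neither adjacent register is open during a passage, so their values are constant and satisfy all tests of that direction.

Let $v_i^0=\omega_i^0$, and let $v_i^k$ be the value of $x_i$ during the $k$-th ascent of $y_i$.

**Lemma 3.5.** *Let $1\le i\le m$.*

*(a) The $k$-th descent of $y_{i-1}$ can end only after the $k$-th ascent of $y_i$ has ended. The $k$-th descent of $y_i$ can end only after the $k$-th descent of $y_{i-1}$ has ended.*

*(b) Register $x_i$ has value $v_i^k$ during the $k$-th descent of $y_{i-1}$, or initially if $k=0$. It keeps this value until $y_{i-1}$ has completed $k+1$ ascents and $y_i$ has completed $k$ descents.*

*Proof.* Write $\ell,x,r$ for $y_{i-1},x_i,y_i$. Let $R_k$ be the following situation: $x$ is stale with value $v_i^k$, $\ell$ has completed exactly $k$ ascents and $k$ descents, and $r$ has completed exactly $k$ ascents. Initially $R_0$ holds. We follow the execution from $R_k$ for as long as it continues.

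Until $x$ is open, $x$ cannot move, $r$ cannot move up, and $\ell$ cannot complete a descent, by item 4. When $x$ is first open, $\ell$ has completed ascent $k+1$ and $r$ has completed $k$ descents.

From then until descent $k+1$ of $\ell$ ends, we have $\ell>0$. Suppose that $r$ leaves 0 in this period. Then $x$ is fresh, and while $r>0$ only (X2) applies to it. So, for the rest of the period, $x$ stays fresh with a fixed value and $r$ never moves down.

To complete its descent, $\ell$ must see mark 1 and later mark 0, while $x$ is not open. This requires step (X2), and hence $r=K$. So $r$ has completed ascent $k+1$, and the descent of $\ell$ sees the value $v_i^{k+1}$.

Afterwards, as long as $x$ is fresh, $r$ stays at $K$ and $x$ is not open. By item 3, $\ell$ cannot complete another ascent in this time. When $x$ becomes stale, $R_{k+1}$ holds. Both claims follow by induction on $k$. ∎

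**Lemma 3.6.** *If $1\le i\le m$ and $y_{i-1}$ completes its $k$-th descent, then $v_i^k=\omega_i^k$.*

*Proof.* Use induction on the time at which the descent ends.

By Lemma 3.5, this descent sees the values $v_{i-1}^k$ and $v_i^k$. The first equals $\omega_{i-1}^k$, by part (a) and induction, or because $i=1$. By item 2, the first two symbols of $v_i^k$ are correct.

The $k$-th ascent of $y_i$ ended earlier, and it saw $v_i^k$ and $v_{i+1}^{k-1}$. The second equals $\omega_{i+1}^{k-1}$, by induction, or because $k=1$ or $i=m$. By item 1, the last symbol of $v_i^k$ is correct. ∎

**Lemma 3.7.** *An execution with finitely many steps of the clock is finite.*

*Proof.* We go from left to right. Once $x_i$ has stopped, $y_i$ moves in one direction only, so it stops.

Once $\ell=y_i$ has stopped, $x_{i+1}$ moves only up if $\ell\le0$, and only down if $0<\ell\ne K-1$. If $\ell=K-1$, a down-step leaves $x_{i+1}$ fresh at mark 0 with $y_{i+1}=K$, and neither of them moves again. In each case $x_{i+1}$ stops. ∎

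*Proof of Theorem 3.1.* Suppose $y_0$ steps to $-1$ after $k$ descents. By Lemmas 3.5 and 3.6, $x_1$ then has value $\omega_1^k$, so $\sigma_1^k=\mathsf{acc}$. With Lemma 3.4, position $-1$ is reachable exactly when the input is accepted.

Consider System I. If the input is accepted, we can reach $y_0=-1$, after which the clock always has a legal step. So convergence is neither necessary nor almost sure. If the input is rejected, every period of the clock requires a descent of $y_0$. By item 5 and Lemma 3.6 there are finitely many such descents. By Lemma 3.7, convergence is necessary.

In System II the clock has a legal step as long as $y_0\ne-1$, and it stops once $y_0=-1$. By Lemma 3.7, convergence is possible exactly when the input is accepted.

Lemma 3.2 turns both systems into games with $O(s)$ players. For the binary counter, System II needs $2^{\Omega(s)}$ descents to stabilize. ∎

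## 4 Stars

On stars, the cycles found by Fanelli et al. (2025) can always be escaped.

**Proposition 4.1.** *On a star, IS dynamics under the component rule converge almost surely from every state.*

*Proof.* While the state is not IR, let a player who prefers to be alone leave. Each such step increases the number of coalitions, so we reach an IR state. Fanelli et al. (2025) prove that, on a star with general preferences, every sequence of IS deviations from an IR state is finite. ∎

The next proposition shows that our main theorem cannot come with a polynomial bound for all deviation concepts.

**Proposition 4.2.** *On a star, under either rule, reaching the core can require $2^{\Omega(n)}$ core deviations.*

*Proof.* Let the star have $d$ leaves, and let $T+1=\lfloor(8/7)^{d/2}\rfloor$. Choose sets of leaves $S_0,\dots,S_T$ independently and uniformly. For $j\ge i+2$, the event $S_i\cap S_j\subseteq S_{i+1}$ has probability $(7/8)^d$. By the union bound, some choice avoids all these events. In particular, $S_1,\dots,S_T$ are distinct.

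Let $C_j$ be $S_j$ together with the centre. Every player ranks those of $C_1,\dots,C_T$ that contain her above all other coalitions. The centre prefers larger indices. A leaf groups the indices of her coalitions into maximal runs of consecutive integers. She prefers earlier runs, and larger indices within a run.

Suppose $C_i$ is formed and all other players are single. Then $C_{i+1}$ blocks. Any other blocking coalition would be some $C_j$ with $j\ge i+2$, but a leaf in $(S_i\cap S_j)\setminus S_{i+1}$ refuses it. So from $C_1$ the dynamics must visit all of $C_2,\dots,C_T$. ∎

## 5 Trees

### 5.1 Monotone preferences under the component rule

With monotone preferences nobody refuses a newcomer, so the guards of Section 3 are unavailable. We use instead the fact that a player who moves leaves her followers behind.

**Theorem 5.1.** *On trees of diameter 10 with nonnegative additive preferences, deciding necessary, almost sure or possible convergence of IS dynamics under the component rule is PSPACE-complete. There are instances in which every maximal sequence of deviations is finite and has length $2^{\Omega(n)}$.*

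*Proof.* View the tape as a cycle of cells $0,\dots,s$, with $\#$ in cell 0.

*The tree.* A root $o$ is adjacent to two hubs $h_0,h_1$. There are four *modules*, indexed by $\varphi\in\mathbb Z_4$. Module $\varphi$ hangs from the hub $h=h_{\varphi\bmod2}$ and consists of:

- a player $p$ adjacent to $h$, with a leaf $e$ and a path $p-g-z$;
- a player $p'$ adjacent to $p$, with a leaf $e'$ and a path $p'-g'-z'$;
- a path $h-f_1-f_2-f_3$;
- for each cell $j$ and each $\omega=(\omega_{-1},\omega_0,\omega_1)\in\Gamma^3$, a *reader* $(j,\omega)$ adjacent to $h$, with a leaf called her *tail*.

We omit the readers with $j=1$ and $\omega_0=\mathsf{acc}$, and their tails. The *signals* of a module are $g$, $g'$ and its tails. The *centre* is the coalition of $o$.

*The values.* Let $\theta=2s+5$. The table lists all positive values. Names refer to the player's own module $\varphi$.

| player | values |
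|---|---|
| hub | $o$: 1; the player $z$ of each of her modules: 2 |
| $p$ | each signal of module $\varphi-1$: 2; $e$: $\theta$; $z$: $\theta+2$; $z'$: $\theta+3$; $f_3$: $\theta+4$ |
| $p'$ | $f_2$: 1; $z'$: 2; $f_3$: 2 |
| $g$ | $z$: 1; $e$: 2 |
| $g'$ | $z'$: 1; $e'$: 2 |
| $e$, $e'$ | $f_3$: 1 |
| $f_1$ | $o$: 1; $f_3$: 2; $z$: 3 |
| $f_2$ | $o$: 1; $z$: 1 |
| $f_3$, tails | $o$: 1 |
| reader $(j,\omega)$ | her tail: 7; $f_3$: 2; each reader $(j+d,\omega')$ of module $\varphi-1$ with $d\in\{-1,0,1\}$ and $\delta(\omega')=\omega_d$: 2 |

A module is *idle* if it is partitioned into $\{p,e,g,p',e',g'\}$, $\{z\}$, $\{z'\}$, $\{f_1,f_2,f_3\}$ and the reader–tail pairs.

It is *loaded with generation $k$* if the following of these parts have been merged into the centre: the part containing $p$, the part containing $f_1$, and for each cell $j$ the pair of the reader $(j,(\sigma_{j-1}^k,\sigma_j^k,\sigma_{j+1}^k))$. A loaded module has $s+3$ signals in the centre. They are worth $\theta+1$ to the player $p$ of the next module.

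At the start of *phase* $\varphi$, both hubs are in the centre. Modules $\varphi-2$ and $\varphi-1$ are loaded with consecutive generations $k-1$ and $k$, and the other two are idle. The initial state is of this form, with $k=1$.

*The first part of a phase.* We claim that the following deviations of module $\varphi$ and its hub are forced, in this order.

| step | mover | joins | utility |
|---|---|---|---|
| 1 | $p$ | the centre | $\theta\to\theta+1$ |
| 2 | $g$ | $\{z\}$ | $0\to1$ |
| 3 | $p$ | $\{g,z\}$ | $\theta+1\to\theta+2$ |
| 4 | $h$ | $\{p,g,z\}$ | $1\to2$ |
| 5 | $f_1$ | the coalition of $h$ | $2\to3$ |
| 6 | $f_2$ | the coalition of $h$ | $0\to1$ |
| 7 | $p'$ | the coalition of $h$ | $0\to1$ |
| 8 | $g'$ | $\{z'\}$ | $0\to1$ |
| 9 | $p'$ | $\{g',z'\}$ | $1\to2$ |
| 10 | $p$ | $\{p',g',z'\}$ | $\theta+2\to\theta+3$ |
| 11 | $h$ | the centre | $0\to1$ |
| 12–14 | $f_1,f_2,f_3$ | the centre | $0\to1$ |

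Step 4 cuts module $\varphi-2$ off the centre, and its components are exactly the parts of an idle module. Step 10 separates $h$ and $f_1$ from $z$, so their utilities drop to 0.

No player of another module can move during the phase:

- In a loaded module, the only members of the centre with an outside neighbour are $g$ and $g'$. They have 2 and are offered 1.
- The remaining readers of a loaded module have 7 and are offered at most 6. In module $\varphi-2$ this is because the preceding module is idle. In module $\varphi-1$ it is because their triple disagrees with generation $k$.
- In an idle module, only $g,g',f_1,p$ and the readers can be offered anything. Players $g$ and $g'$ stay as above. For the others to move, the hub's coalition must contain their own $z$ (for $f_1$), $s+3$ signals of the preceding module (for $p$), or their own $f_3$ (for a reader).

The other hub is never offered a coalition containing one of her players $z$, so she stays too.

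Within module $\varphi$, the players $e,e'$ and the readers wait for $f_3$, who reaches them only after step 14. Having joined $z$ and $z'$, the players $g$ and $g'$ wait for $e$ and $e'$. Player $p$ is offered at most $\theta+1$ by the centre, and more only after steps 2 and 9. Player $p'$ has a better offer only after steps 6 and 8, and $h$ only after steps 3 and 10. Player $f_1$ has one only after steps 4 and 11, player $f_2$ after steps 5 and 12, and $f_3$ after step 13. This proves the claim.

*The second part.* With $f_3$ in the centre, $p$ joins it. She is followed by $e$ and $p'$, with $g$ following $e$, $e'$ following $p'$, and $g'$ following $e'$. A reader of module $\varphi$ values the centre at 8 if her triple agrees with generation $k+1$, and at most 6 otherwise. Exactly the former readers join, each followed by her tail.

These deviations can be interleaved in several ways, all with the same result. No newcomer leaves again, since her outside offers are strictly worse. The player $p$ of module $\varphi+1$ can move only when all $s+3$ signals have arrived. At that point all the listed deviations have taken place, and phase $\varphi+1$ starts.

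*Conclusion.* If the input is rejected, the phases continue forever under every schedule. If it is accepted, the first accepting generation lacks a reader for cell 1. Its phase ends one signal short, in a stable state. So each of the three kinds of convergence is equivalent to acceptance. There are $O(s)$ players, and the binary counter gives the lower bound. ∎

### 5.2 General preferences under the singleton rule

The singleton rule does not remove cycles. It even creates some where the component rule has none.

**Example 5.2.** On the path $a-b-c-d$, let $v_b(a)=v_c(d)=2$ and $v_b(c)=v_c(b)=1$, with all other values 0. Start from $\{a,b\},\{c\},\{d\}$. Player $c$ joins $\{a,b\}$ and then leaves for $d$, which makes $a$ and $b$ single. Player $b$ joins $\{c,d\}$ and then leaves for $a$, which restores the initial state.

However, every cycle can be escaped.

**Theorem 5.3.** *Consider a graph hedonic game on a forest, with arbitrary preferences, and any deviation concept $\Delta$. Under the singleton rule, every state admits a sequence of deviations in $\Delta$ that ends in a $\Delta$-stable state. Hence the dynamics converge almost surely from every state.*

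The induction creates moves that are no longer deviations of a game, so we prove a more general statement.

For a coalition $S$, let $\pi[S]$ be the state obtained by forming $S$ and making the abandoned players single. A *protocol* declares certain coalitions *enabled* in each state. If $S$ is enabled in $\pi$, then $\pi\to\pi[S]$ is a *move*. We require three properties.

- **(P1)** Whether $S$ is enabled in $\pi$ depends only on the coalitions of $\pi$ that meet $S$.
- **(P2)** Each player $i$ has a linear order $>_i$ on her coalitions such that $S>_i\pi(i)$ whenever $S\ni i$ is enabled in $\pi$.
- **(P3)** If $S$ is enabled in $\pi$, and $Z\in\pi$ meets $S$ without being contained in it, then $S$ remains enabled when $Z$ is split into singletons.

A *sink* is a state in which nothing is enabled.

**Lemma 5.4.** *In every protocol on a forest, a sink is reachable from every state.*

*Proof.* Root each tree of the forest. The *top* of a coalition is its member closest to the root. Call a player *active* if she is the top of a coalition enabled in some state. We use induction on the number of active players. If there are none, every state is a sink.

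Otherwise, let $\mathcal P$ be the protocol, and let $t$ be an active player with no active proper descendant. Let $D$ consist of $t$ and her descendants. Every enabled coalition that meets $D$ contains $t$.

Every state can reach an *absorbing set*, that is, a set of mutually reachable states that no move leaves. So it suffices to find a sink in a given absorbing set $\mathcal C$.

Suppose first that no coalition with top $t$ is enabled in any state of $\mathcal C$. Disabling these coalitions everywhere gives a protocol with fewer active players and the same moves on $\mathcal C$. By induction, $\mathcal C$ contains a sink.

Suppose now that such a coalition is enabled in a state of $\mathcal C$. The corresponding move improves $t$ and lies on a cycle of moves. Some move of that cycle makes $t$ worse off, and by (P2) it does so by leaving her single. Call a state *bare* if it belongs to $\mathcal C$ and $t$ is single in it. We have shown that bare states exist.

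*Step 1: a fallback coalition for $t$.* No move creates a non-singleton coalition inside $D\setminus\{t\}$. Since the states of $\mathcal C$ are mutually reachable, they all have the same such coalitions, and no move within $\mathcal C$ touches them. In particular, all bare states induce the same partition of $D$.

Call a coalition *constructible* if it is the coalition of $t$ after some sequence of moves with top $t$, possibly empty, from a bare state. By (P1), the same sequence can be performed from every bare state. Let $B$ be the $>_t$-greatest constructible coalition. It has two properties.

1. In every bare state $\pi$, all members of $B$ are single, and $\pi[B]$ is reachable from $\pi$.
2. $B\ge_i\{i\}$ for all $i\in B$. Indeed, $i$ was single before she last entered the coalition of $t$, and she improved at every move from then on.

*Step 2: a smaller protocol.* We keep $B$ in reserve and form it only when it is needed. In the protocol $\mathcal P'$, a coalition $S$ is enabled in $\pi$ if its top is not $t$ and one of the following holds:

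- **(a)** $S$ is $\mathcal P$-enabled in $\pi$, and either $t\notin S$ or $S>_tB$;
- **(b)** $t\in S$, all members of $S\cap B$ are single in $\pi$, and $S$ is $\mathcal P$-enabled in $\pi[B]$.

Clause (a) inherits (P1)–(P3) from $\mathcal P$. For clause (b), suppose that $t\in S$ and that all members of $S\cap B$ are single in $\pi$. We claim:

$$\text{no non-singleton coalition } Z\in\pi \text{ meets both } B \text{ and } S.\tag{$*$}$$

Such a $Z$ would meet $D$ and avoid $t$, so it would lie in $D\setminus\{t\}$. Its top would lie on the path from $t$ to each member of $Z$. Since $B$ and $S$ are connected and contain $t$, that top would belong to $S\cap B$. She would then be single, a contradiction.

By $(*)$, the coalitions of $\pi[B]$ that meet $S$ are $B$ and the coalitions of $\pi$ that meet $S\setminus B$. This gives (P1). It also gives (P2) for members of $S\setminus B$. For $i\in S\cap B$ we have $S>_iB\ge_i\{i\}=\pi(i)$. Finally, a coalition $Z$ as in (P3) is not a singleton, so it is disjoint from $B$. Splitting $Z$ therefore commutes with forming $B$, and (P3) follows.

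Thus $\mathcal P'$ is a protocol. Its active players are active in $\mathcal P$ and do not include $t$. By induction, a sequence of $\mathcal P'$-moves leads from a bare state to a $\mathcal P'$-sink $\rho$.

*Step 3: simulating the sequence.* Every state of this sequence lies in $\mathcal C$. A move of type (a) is a $\mathcal P$-move. A move of type (b) starts from a bare state $\pi$. By property 1, we can reach $\pi[B]$ in $\mathcal P$, and then form $S$. The members of $B\setminus S$ become single again, so the result is $\pi[S]$.

Moreover, both clauses give $S>_tB$ when $t\in S$. Hence, in $\rho$, either $t$ is single or her coalition $Z$ satisfies $Z>_tB$ and has a top other than $t$.

*Step 4: finding a sink.* Suppose that $t$ is single in $\rho$. Then $\rho$ is bare and $\rho[B]\in\mathcal C$. Assume that some $S$ is $\mathcal P$-enabled in $\rho[B]$.

- If $t\notin S$, then $S$ avoids $D$. By (P1), clause (a) enables $S$ in $\rho$.
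- If $t$ is the top of $S$, then $S$ is constructible and $S>_tB$.
- Otherwise, clause (b) enables $S$ in $\rho$.

Each case contradicts the choice of $\rho$ or of $B$. So $\rho[B]$ is a sink of $\mathcal P$.

Suppose instead that $t$ belongs to a coalition $Z>_tB$ whose top is not $t$. Assume that some $S$ is $\mathcal P$-enabled in $\rho$. If $t\in S$, then $S>_tZ>_tB$. So if the top of $S$ is not $t$, clause (a) enables $S$ in $\rho$, a contradiction.

If the top of $S$ is $t$, then $Z$ meets $S$ and is not contained in it. By (P3), $S$ is still enabled after $Z$ is split. The resulting state agrees with the bare states on $D$, so by (P1) the coalition $S$ is constructible. This contradicts $S>_tB$. So $\rho$ is a sink of $\mathcal P$. ∎

*Proof of Theorem 5.3.* While the state is not IR, let a player who prefers to be alone leave. The number of coalitions increases, so we reach an IR state. Under the singleton rule, all later states are IR.

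Declare $S$ enabled in $\pi$ if some $(M,H)\in\Delta$ with $M\cup H=S$ is available, and $\pi(i)\succeq_i\{i\}$ for all $i\in S$. On IR states, the moves are exactly the deviations in $\Delta$. Property (P1) is immediate.

For (P2), refine $\succeq_i$ to a linear order that breaks ties in favour of larger coalitions, as in Igarashi and Elkind (2016). Movers improve strictly, and hosts improve weakly while their coalition grows.

For (P3), a coalition $Z$ that meets $S$ and is not contained in it differs from $H$. So every $i\in Z\cap S$ is a mover, and $S\succ_iZ\succeq_i\{i\}$. The deviation therefore remains available after $Z$ is split.

Lemma 5.4 now gives a reachable sink, which is $\Delta$-stable. ∎

On every graph with a cycle, some game has no IS state and some game has an empty core (see Igarashi and Elkind 2016). This gives a characterization.

**Corollary 5.5.** *Under the singleton rule, the following are equivalent:*

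1. *the graph is a forest;*
2. *IS dynamics converge almost surely for all preferences and initial states;*
3. *core dynamics converge almost surely for all preferences and initial states.*

Dissolution need not be the usual outcome of a deviation.

**Corollary 5.6.** *Fix a game on a forest, a deviation concept, and $\varepsilon>0$. Suppose that, whatever the history, each available deviation is chosen with probability at least $\varepsilon$. Suppose also that the abandoned players then all become single with probability at least $\varepsilon$, and otherwise regroup arbitrarily. Then the process stabilizes with probability one.*

*Proof.* Let $T$ be the number of states. By Theorem 5.3, from any state the process stabilizes within $T$ steps with probability at least $\varepsilon^{2T}$. ∎

## 6 Conclusion and future work

On forests, players who deviate at random find a stable partition, provided that abandoned coalitions dissolve with some positive probability. If the remaining members always stay together, even a path can trap them, and predicting the outcome is PSPACE-complete.

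Theorem 5.3 gives no efficient bound on the length of the path to stability. Proposition 4.2 excludes a polynomial bound for the core, but we do not know whether one exists for IS deviations under the singleton rule. It would also be interesting to characterize the families of permitted coalitions that guarantee paths to stability. They include the connected sets of a forest and the pairs of a two-sided market.

## References

- Bogomolnaia, A.; and Jackson, M. O. 2002. The stability of hedonic coalition structures. *Games and Economic Behavior* 38(2).
- Bonifacio, A. G.; Inarra, E.; and Neme, P. 2020. A characterization of absorbing sets in coalition formation games. arXiv:2009.11689.
- Brandt, F.; Bullinger, M.; and Wilczynski, A. 2023. Reaching individually stable coalition structures. *ACM Transactions on Economics and Computation* 11. arXiv:2211.09571.
- Demange, G. 2004. On group stability in hierarchies and networks. *Journal of Political Economy* 112(4).
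- Diamantoudi, E.; Miyagawa, E.; and Xue, L. 2004. Random paths to stability in the roommate problem. *Games and Economic Behavior* 48(1).
- Drèze, J. H.; and Greenberg, J. 1980. Hedonic coalitions: optimality and stability. *Econometrica* 48(4).
- Fabrikant, A.; and Papadimitriou, C. H. 2008. The complexity of game dynamics: BGP oscillations, sink equilibria, and beyond. In *SODA*.
- Fanelli, A.; Gourvès, L.; Igarashi, A.; and Moscardelli, L. 2025. Individually stable dynamics in coalition formation over graphs. In *AAAI*. arXiv:2408.11488.
- Hart, S.; and Kurz, M. 1983. Endogenous formation of coalitions. *Econometrica* 51(4).
- Hoefer, M.; Vaz, D.; and Wagner, L. 2018. Dynamics in matching and coalition formation games with structural constraints. *Artificial Intelligence* 262.
- Igarashi, A.; and Elkind, E. 2016. Hedonic games with graph-restricted communication. In *AAMAS*. arXiv:1602.05342.
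- Knuth, D. E. 1976. *Mariages stables*. Presses de l'Université de Montréal.
- Kóczy, L. Á.; and Lauwers, L. 2004. The coalition structure core is accessible. *Games and Economic Behavior* 48(1).
- Myerson, R. B. 1977. Graphs and cooperation in games. *Mathematics of Operations Research* 2(3).
- Pass-Lanneau, A.; Igarashi, A.; and Meunier, F. 2020. Perfect graphs with polynomially computable kernels. *Discrete Applied Mathematics* 272.
- Roth, A. E.; and Vande Vate, J. H. 1990. Random paths to stability in two-sided matching. *Econometrica* 58(6).
- Zech, V.; and Bullinger, M. 2026. Deviation dynamics in cardinal hedonic games. In *AAAI*. arXiv:2511.11531.
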